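\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rmd}{\mathrm d}
\newcommand{\rme}{\mathrm e}
\newcommand{\rmi}{\mathrm i}
\newcommand{\Lbar}{\bar L}
\newcommand{\lbar}{\bar\ell}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Value distribution of the eigenfunctions of star graphs\\
with unequal and rationally dependent bond lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the limiting value distributions of the eigenfunctions of a large
quantum star graph, and of the derivative of its spectral determinant at the
eigenvalues. Keating, Marklof and Winn did this for bond lengths that are
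rationally independent and very nearly equal. We remove both restrictions. The
lengths need only be uniformly integrable, and our one arithmetic assumption is
that no rational subspace of bounded dimension contains a positive proportion
of them. The limit laws are explicit in terms of the distribution of the
residues of the spectral determinant, and they determine that distribution. The
conclusion can fail when an arbitrarily small positive proportion of the
lengths lies in a subspace of dimension two. The proof rests on a Poisson limit
theorem derived from a weighted form of the Sylvester--Gallai theorem.
\end{abstract}

\section{Introduction}

Among the quantum graphs of Kottos and Smilansky \cite{KS}, star graphs provide
the basic examples whose statistics are neither Poissonian nor those of random
matrices \cite{BBK}. The value distribution of their eigenfunctions was found
by Keating, Marklof and Winn \cite[theorems 4 and 6]{KMW}, in the limit as the
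number of bonds $v$ tends to infinity, under two hypotheses. The bond lengths
had to be linearly independent over $\Q$, and they had to lie in an interval of
width $\Delta L$ with $v\Delta L\to0$.

The same two hypotheses appear in the proof that large star graphs are not
quantum ergodic \cite{BKW}. Aizenman and Warzel \cite{AW} showed that the
Cauchy law for the spectral determinant, also found in \cite{KMW}, holds for
all bond lengths, but their argument does not apply to its derivative or to the
eigenfunctions. The more recent papers \cite{KU,N} concern specially chosen
sequences of eigenfunctions. Our purpose is to find the value distributions
when both hypotheses are dropped.

Consider $v$ bonds, of lengths $L_1,\dots,L_v>0$, joined at a central vertex.
The lengths, and their mean $\Lbar$, may depend on $v$. We take the operator
$-\rmd^2/\rmd x^2$ with Neumann conditions at the free ends, and with
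continuity and vanishing sum of outward derivatives at the centre. The
\emph{spectral determinant} is
\[
Z(k):=\sum_{j=1}^v\tan kL_j .
\]
Its positive zeros $k_1<k_2<\cdots$ interlace with its poles. The normalised
eigenfunction with eigenvalue $k_n^2$ has maximum amplitude squared
\[
A_i(n)=\frac{2\sec^2k_nL_i}{Z'(k_n)}
\]
on the $i^{\rm th}$ bond \cite{KMW}.

A pole $p$ of $Z$ may be shared by several commensurable bonds. Its residue is
$-w_p$, where
\[
w_p:=\sum_{j:\ \cos pL_j=0}\frac1{L_j},
\]
and we call $\ell_p:=1/w_p$ its \emph{effective length}. Define a probability
measure $\mu_v$, with mean $\lbar_v$, by
\begin{equation}\label{eq:mu}
\int h\,\rmd\mu_v:=\lim_{K\to\infty}\frac{\pi}{vK}\sum_{0<p<K}w_p\,h(\ell_p).
\end{equation}
The limit exists because the poles of a set of commensurable bonds form a
periodic pattern. If no two lengths are commensurable then $\mu_v$ is simply
$v^{-1}\sum_j\delta_{L_j}$, and the $k_n^2$ are all the positive eigenvalues.
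Otherwise there may be further eigenvalues, located at the shared poles. They
make up a proportion $1-\lbar_v/\Lbar$ of the spectrum, their eigenfunctions
vanish at the centre, and we leave them out of our averages.

Let $\rho_d$ be the largest proportion of the bonds whose lengths lie in one
$\Q$-subspace of $\R$ of dimension $d$. Our hypotheses are
\[
\text{(A)}\quad\lim_{T\to\infty}\ \sup_v\ \frac1v\sum_{L_j>T}L_j=0,
\qquad\qquad
\text{(B)}\quad\lim_{v\to\infty}\rho_d=0\ \text{ for each fixed }d.
\]
Bounded lengths satisfy (A). Linearly independent lengths have $\rho_d\le d/v$,
and so satisfy (B). But (B) also allows repeated lengths, and it allows the
dimension of the span of all the lengths to grow arbitrarily slowly.

To describe the limits, let $\mu$ be a probability measure on $[0,\infty)$ with
mean $\lbar\in(0,\infty)$. Take independent random variables $\ell$ with law
$\mu$, $\ell^*$ with law $\ell\,\rmd\mu(\ell)/\lbar$, $g$ and $G$ standard
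Gaussian, and $\Theta$ uniform on $\R/\pi\Z$. Set
\begin{equation}\label{eq:Y}
f(\xi):=\E|\xi+\sqrt\ell\,g|,\qquad W:=\sqrt{\ell^*}\,g,\qquad
Y:=\frac{f(W)^2}{G^2}.
\end{equation}
We say that quantities $X_n$, depending on $v$, have the \emph{limit
distribution} of $X$ if
\[
\lim_{v\to\infty}\limsup_{N\to\infty}
\Big|\frac1N\sum_{n=1}^Nh(X_n)-\E h(X)\Big|=0
\]
for every bounded continuous $h$. Our principal result is the following.

\begin{theorem}\label{thm:1}
Assume {\rm(A)} and {\rm(B)}, and let $\mu_v$ converge weakly to
$\mu\neq\delta_0$. Then, for any choice of bond $i=i(v)$, the pair
$\big(v^{-2}Z'(k_n),\,v^2A_i(n)\big)$ has the limit distribution of
$\big(Y,\,2Y^{-1}\sec^2\Theta\big)$. The two components have densities on
$(0,\infty)$ given by
\[
P_\mu(y)=\frac{1}{\sqrt{2\pi}\,y^{3/2}}\,\E\big[f(W)\rme^{-f(W)^2/2y}\big],
\qquad
Q_\mu(\eta)=\frac{2}{\pi^{3/2}\eta}\,\E\,\mathcal D\big(\tfrac12\sqrt\eta\,f(W)\big),
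\]
where $\mathcal D(z):=\rme^{-z^2}\int_0^z\rme^{t^2}\rmd t$.
\end{theorem}

When $\mu=\delta_{\Lbar}$ we have
$f(\sqrt{\Lbar/2}\,\xi)=\sqrt{\Lbar/2}\,m(\xi)$, with
$m(\xi)=2\pi^{-1/2}\rme^{-\xi^2/4}+\xi\operatorname{erf}(\xi/2)$, and $P_\mu$
and $Q_\mu$ become the densities $P$ and $Q$ of \cite{KMW}.

For an example that violates both hypotheses of \cite{KMW}, take
$L_j=\log(j+1)/\log v$. These lengths span a space of dimension $o(v)$. A
vector of prime exponents lying in a given $d$-dimensional space is determined
by $d$ of its coordinates, so $\rho_d=O((\log v)^d/v)$. Only $O(\sqrt v)$ of
the lengths are commensurable with another, so $\mu_v\to\delta_1$. The
densities $P$ and $Q$ therefore apply to these graphs.

The assumption that $\mu_v$ converges cannot be avoided.

\begin{theorem}\label{thm:2}
Each of $P_\mu$ and $Q_\mu$ determines $\mu$. Consequently, if {\rm(A)} and
{\rm(B)} hold and $\liminf\lbar_v>0$, then each of $v^{-2}Z'(k_n)$ and
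$v^2A_i(n)$ has a limit distribution if and only if $\mu_v$ converges.
\end{theorem}

In particular, for pairwise incommensurable lengths of fixed mean $\Lbar$
satisfying (A) and (B), the densities of \cite{KMW} arise if and only if
\[
\frac1v\sum_{j=1}^v|L_j-\Lbar|\to0 .
\]
This is the exact replacement for $v\Delta L\to0$. Next, the limit $0$ in (B)
cannot be replaced by any positive number.

\begin{theorem}\label{thm:3}
Let $0<\alpha<1$ and $v_1=\lfloor\alpha v\rfloor$. Let $L_j=a+jb$ for
$j\le v_1$, where $a,b,L_{v_1+1},\dots,L_v$ are linearly independent over $\Q$,
and let all the lengths lie in $[1,1+\Delta L]$ with $\Delta L\to0$. Then the
lengths are pairwise incommensurable, $\mu_v\to\delta_1$, and
$\limsup\rho_d\le\alpha$ for every $d$. Nevertheless, $v^{-2}Z'(k_n)$ does not
have the limit density $P_{\delta_1}$.
\end{theorem}

We do not claim that (B) is necessary for every individual sequence of graphs.
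Cases such as $L_j=a+bj+cj^2$ lead to unsolved questions about the spacings of
polynomial sequences modulo one (cf.\ \cite{RS}), and we do not settle them.

For linearly independent lengths and fixed $v$, the values $v^{-2}Z'(k_n)$ are
distributed with a density $P_v$ \cite[theorem 3]{KMW}. Here we obtain an error
term, with no assumption on the sizes of the lengths.

\begin{theorem}\label{thm:4}
There are absolute constants $c_1,c_2>0$ such that, for $v\ge2$ and all lengths
linearly independent over $\Q$,
\[
\int_0^\infty|P_v(y)-P_{\mu_v}(y)|\,\rmd y\le
\frac{c_1}{v}\log\Big(1+\frac{\max_jL_j}{\Lbar}\Big),
\]
and the left-hand side is at least $c_2/v$ if the lengths lie in $[1,2]$. For
linearly independent lengths, {\rm(A)} is necessary for $v^{-2}Z'(k_n)$ to have
a limit distribution.
\end{theorem}

The idea that the poles of $Z$ behave like a Poisson process goes back to
\cite{BBK}, and spectral determinants with Poisson poles and general residues
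were studied in \cite{BGS}. Our task is to justify this picture when the
lengths satisfy many relations. It follows at once from (B) that a few lengths
chosen at random are usually independent. That is not enough, since another
length may lie in their span, and a pole of that bond may then be forced by
theirs. We exclude this by an argument of Sylvester--Gallai type.

Section \ref{sec:2} contains this argument and the resulting Poisson limit
theorem. In section \ref{sec:3} we use it to find the joint distribution of $Z$
and $Z'$ at a random wavenumber. We pass to the zeros of $Z$ in section
\ref{sec:4}, where theorems \ref{thm:1} and \ref{thm:2} are proved. Sections
\ref{sec:5} and \ref{sec:6} contain the proofs of theorems \ref{thm:3} and
\ref{thm:4}.

\section{A Poisson limit theorem}\label{sec:2}

Let $e_1,\dots,e_n$ be non-zero vectors in a vector space over $\Q$, no two of
them proportional. Give them weights $\omega_1\ge\dots\ge\omega_n>0$ with sum
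$1$. In the next two lemmas we assume, for some integer $d\ge2$, that
\begin{equation}\label{eq:spread}
\text{every subspace of dimension less than $d$ has weight less than $1/d$.}
\end{equation}
The first lemma is a version of a theorem of Barthe \cite{Ba} and Forster
\cite{Fo}. We include the short proof.

\begin{lemma}\label{lem:1}
There is a $\Q$-linear map $T$ into $\R^d$, with every $Te_j\ne0$, such that
the unit vectors $y_j=Te_j/|Te_j|$ satisfy
$\sum_{a,b}\omega_a\omega_b\langle y_a,y_b\rangle^2=1/d$.
\end{lemma}

\begin{proof}
Define $T_0$ by sending a basis of the span of the $e_j$ to vectors whose
coordinates are all algebraically independent over $\Q$. Any $d$ or fewer
$\Q$-independent vectors then have $\R$-independent images. Put
$z_j=T_0e_j/|T_0e_j|$. By \eqref{eq:spread} there is a $\beta<1/d$ such that
the $z_j$ in any hyperplane have weight at most $\beta$. By compactness there
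is a $\delta\in(0,1)$ such that, for every unit vector $z$, those $z_j$ with
$|\langle z,z_j\rangle|<\delta$ have weight at most $\beta$.

If $A\in\mathrm{SL}_d(\R)$ has norm $\sigma\ge1$, then
$|Az_j|\ge\sigma^{1-d}$, and also $|Az_j|\ge\sigma|\langle z,z_j\rangle|$ for a
unit vector $z$ depending only on $A$. Hence
\[
\sum_j\omega_j\log|Az_j|\ge(1-\beta d)\log\sigma+\log\delta ,
\]
so the left-hand side attains a minimum at some $A$. Take $T=AT_0$.
Differentiating along $\rme^{tX}A$ gives
$\sum_j\omega_j\langle Xy_j,y_j\rangle=0$ for all traceless $X$. Thus
$\sum_j\omega_jy_jy_j^{\mathsf T}=I/d$, and we take the trace of the square.
\end{proof}

A \emph{circuit} is a minimal set of indices whose vectors are dependent.
Deleting the least index from a circuit leaves a \emph{broken circuit}. The
next lemma is a weighted relative of the fractional Sylvester--Gallai theorems
of \cite{BDWY,DSW}. Normalisations like that of lemma \ref{lem:1} have been
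used in that subject before \cite{DH}.

\begin{lemma}\label{lem:2}
Choose $b_1,\dots,b_s$ independently according to $\omega$. The probability
that they are distinct and form a broken circuit is at most $10s^5/d$.
\end{lemma}

\begin{proof}
Circuits have at least three elements, so we may take $s\ge2$. Call a tuple
$B=(b_1,\dots,b_s)$ \emph{oblique} if
$|\langle y_{b_l},y_{b_m}\rangle|>1/(2s)$ for some $l\ne m$. By lemma
\ref{lem:1} and Markov's inequality,
\begin{equation}\label{eq:obl}
\PP(B\text{ is oblique})\le 2s^4/d .
\end{equation}

For linearly independent $B$, let $K_l$ be the set of $c\notin B$ such that
$e_c$ lies in the span of $B$ and has a non-zero coefficient at $e_{b_l}$. By
\emph{resampling at $l$} we mean replacing $b_l$ by an element of
$K_l\cup\{b_l\}$ chosen with probability proportional to $\omega$. This
preserves the product measure restricted to independent tuples. Indeed, with
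the other entries fixed, the admissible $l^{\rm th}$ entries are partitioned
according to the span that they produce, and $K_l\cup\{b_l\}$ is the part
containing $b_l$.

Suppose that $B$ is a broken circuit and is not oblique. The Gram matrix of the
$y_{b_m}$ has least eigenvalue above $1/2$. So if $e_c$ is in the span of $B$
then $\sum_m\langle y_c,y_{b_m}\rangle^2>1/2$, and
$|\langle y_c,y_{b_m}\rangle|>1/(2s)$ for some $m$. Replacing $b_l$ by $c$
therefore gives an oblique tuple for all $l$ with at most one exception. If
$c\notin B$, then $c$ belongs to at least two of the $K_l$, since $e_c$ is not
proportional to any $e_{b_l}$. Writing $K_l'$ for the set of $c\in K_l$ that
give an oblique tuple in place of $b_l$, we obtain
\[
\sum_l\omega(K_l')\ge\frac12\sum_l\omega(K_l).
\]
Thus $\omega(K_l')\ge\omega(K_l)/2$ for some $l$. The index deleted from the
circuit lies in every $K_l$, so $\omega(K_l)\ge\omega_{b_l}$. Resampling at
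this $l$ therefore gives an oblique tuple with probability at least $1/4$.

Summing over $l$ and using the invariance of the measure,
\[
\tfrac14\,\PP(B\text{ is a broken circuit and is not oblique})
\le s\,\PP(B\text{ is oblique}).
\]
With \eqref{eq:obl}, this proves the lemma.
\end{proof}

We combine this with Whitney's cancellation of broken circuits \cite{Wh}; see
\cite{Do} for its use in Bonferroni inequalities. In the following statement
all the data depend on $v$.

\begin{proposition}\label{prop:1}
Let $e_1,\dots,e_n$ be non-zero and pairwise non-proportional. Let
$\mathcal F_1,\dots,\mathcal F_n$ be $\sigma$-algebras, any subfamily of which
is independent whenever the corresponding vectors are linearly independent. Let
$U_j\in[0,1]$ be $\mathcal F_j$-measurable, and let $\chi\in[0,1]$ be
$\mathcal F_{j_0}$-measurable for some $j_0$. Suppose that
$\Lambda:=\sum_j\E U_j$ is bounded and that, for each fixed $d$,
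\begin{equation}\label{eq:diffuse}
\sup_{\dim V\le d}\ \sum_{e_j\in V}\E U_j\to0\qquad\text{as }v\to\infty .
\end{equation}
Then $\E\big[\chi\prod_j(1-U_j)\big]=\rme^{-\Lambda}\,\E\chi+o(1)$.
\end{proposition}

\begin{proof}
By adjoining an independent uniform random variable to each $\mathcal F_j$, we
may suppose that $U_j\in\{0,1\}$. Put $S=\{j:U_j=1\}$. The case $\Lambda\to0$
is trivial, so we may pass to a subsequence on which $\Lambda$ is bounded
below. Order the indices so that $\omega_j=\E U_j/\Lambda$ decreases. For any
fixed $d$, lemma \ref{lem:2} applies to those of positive weight once $v$ is
large.

Let $I_s$ be the number of linearly independent $s$-element subsets of $S$. By
\eqref{eq:diffuse}, the tuples for which $e_{j_0},e_{b_1},\dots,e_{b_s}$ are
dependent contribute $o(1)$ to $\sum\prod_l\E U_{b_l}=\Lambda^s$. For all other
tuples, $\chi,U_{b_1},\dots,U_{b_s}$ are independent. Hence
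\begin{equation}\label{eq:Is}
\E[\chi I_s]=\frac{\Lambda^s}{s!}\,\E\chi+o(1).
\end{equation}

Let $\mathcal N$ be the family of subsets of $S$ that contain no broken circuit
arising from a circuit inside $S$, and let $N_s$ count its members of size $s$.
These sets are linearly independent, and any independent subset of $S$ that is
not in $\mathcal N$ contains a broken circuit. So by lemma \ref{lem:2},
\begin{equation}\label{eq:Ns}
N_s\le I_s\qquad\text{and}\qquad\E(I_s-N_s)\to0 .
\end{equation}
If $S\neq\emptyset$, its least element lies in none of the forbidden broken
circuits. Adding or removing that element is therefore an involution of
$\mathcal N$, and $\sum_{s\le m}(-1)^sN_s$ is $(-1)^m$ times a non-negative
number. If $S=\emptyset$, this sum is $1$. Thus
\[
\sum_{s\le2m+1}(-1)^sN_s\ \le\ \one\{S=\emptyset\}\ \le\ \sum_{s\le2m}(-1)^sN_s .
\]
Multiply by $\chi$, take expectations using \eqref{eq:Is} and \eqref{eq:Ns},
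and let first $v$ and then $m$ tend to infinity.
\end{proof}

\section{The joint value distribution of $Z$ and $Z'$}\label{sec:3}

In this section we assume the hypotheses of theorem \ref{thm:1}. We rescale by
putting
\[
F(x):=v^{-1}Z(x/v),\qquad F'(x)=v^{-2}Z'(x/v),\qquad
\vartheta(x):=xL_i/v\ \bmod\pi .
\]
From now on poles and their densities refer to the variable $x$. The residues
are unchanged, so that
\begin{equation}\label{eq:Fp}
F'(x)=\sum_p\frac{w_p}{(p-x)^2},
\end{equation}
and by \eqref{eq:mu} the poles with effective length in $\rmd\ell$ have density
$\pi^{-1}\ell\,\rmd\mu_v(\ell)$. A pole with $\ell_p>T$ belongs only to bonds
with $L_j>T$. So (A) makes the $\mu_v$ uniformly integrable, and
$\lbar_v\to\lbar\in(0,\infty)$.

Divide the bonds into classes $C$ of commensurable lengths, and write
$F=\sum_CF_C$ accordingly. Different classes have no pole in common. Choose
$e_C>0$ such that the lengths in $C$ are integer multiples of $e_C$. Then $F_C$
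and $F_C'$ are functions of $xe_C/v$ modulo $\pi$.

By the Kronecker--Weyl theorem, the flow $x\mapsto(xe_C/v)_C$ equidistributes
in a subtorus. We write $\PP$ and $\E$ for its Haar measure. This measure is
invariant under $x\mapsto-x$, and classes with linearly independent $e_C$ have
independent uniform coordinates. Averages over $0\le x\le K$ converge to $\E$
for bounded functions on the subtorus that are continuous almost everywhere.
The level sets of $F$ and $F'$ are null, since these are non-constant rational
trigonometric functions.

Let
\[
\kappa_C:=\frac{|C|}{v},\qquad \lambda_C:=\frac1v\sum_{j\in C}(1+L_j).
\]
Hypotheses (A) and (B) give
\begin{equation}\label{eq:lam}
\sum_C\lambda_C=O(1),\qquad
\sup_{\dim V\le d}\ \sum_{e_C\in V}\lambda_C\to0\quad\text{for each }d.
\end{equation}

\subsection{Estimates for a single class}

We use the following case of the Cauchy law of \cite{AW}. If $\sigma$ is
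uniform on $\R/\pi\Z$, the $n_j$ are positive integers and the $\alpha_j$ are
real, then
\begin{equation}\label{eq:cauchy}
\E\exp\Big(\rmi\zeta\sum_{j=1}^r\tan(n_j\sigma+\alpha_j)\Big)=\rme^{-r|\zeta|}.
\end{equation}
Indeed, for $\zeta>0$ the integrand is bounded, periodic and analytic in the
upper half plane, so its mean equals its limit at $\rmi\infty$. Hence $F_C$ is
Cauchy with scale $\kappa_C$. Also $\E\min(1,b^2\sec^2\sigma)\le2b$ for $b>0$.
It follows that for $t>0$,
\begin{equation}\label{eq:tails}
\PP(|F_C|>t)\le\frac{\kappa_C}{t},\qquad
\E\min\Big(1,\frac{F_C'}{t}\Big)\le\frac{2\lambda_C}{\sqrt t}.
\end{equation}

Poles within one class may coincide, but they are rarely close without
coinciding.

\begin{lemma}\label{lem:3}
Fix $\epsilon\in(0,1)$ and let $R=\epsilon^{-2}$. Outside a set of poles of
total density at most $\epsilon+o(1)$, each pole $p$ of each $F_C$ has the
following properties. There is no other pole of $F_C$ within $2R$ of $p$, and
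for $|x-p|\le R$,
\[
F_C(x)=\frac{w_p}{p-x}+O(\epsilon),\qquad
F_C'(x)=\frac{w_p}{(p-x)^2}+O(\epsilon).
\]
\end{lemma}

\begin{proof}
Let $j,j'\in C$, possibly equal, with $L_j/L_{j'}=a/b$ in lowest terms. The
$m^{\rm th}$ pole $p$ of bond $j$ and the $m'^{\,\rm th}$ pole $q$ of bond $j'$
satisfy
\[
q-p=\frac{\pi v}{2aL_{j'}}\,\big(2(m'a-mb)+a-b\big).
\]
As $m$ runs over $0,\dots,a-1$ and $m'$ over $\Z$, the bracket takes each
integer value at most once. So, on average over the poles $p$ of bond $j$, bond
$j'$ has at most $2rL_{j'}/v$ poles $q$ with $0<|q-p|\le r$.

Sum over $j'\in C$, first with weight $1$ and then with weight $1/L_{j'}$. The
poles $q$ of $F_C$ in this range have mean number at most $2r\lambda_C$, and
the mean of $\sum w_q$ over them is at most $2r\kappa_C$. By partial summation,
the mean of $\sum_{|q-p|>2R}w_q(q-p)^{-2}$ is at most $2\kappa_C/R$. Therefore
all but a proportion $4R\lambda_C+2\kappa_C/\epsilon$ of the poles $p$ of bond
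$j$ satisfy
\begin{equation}\label{eq:iso}
\min_{q\ne p}|q-p|>2R,\qquad
\sum_{q\neq p}\frac{w_q}{(q-p)^2}\le\frac\epsilon R ,
\end{equation}
where $q$ runs over the poles of $F_C$. By \eqref{eq:lam} the exceptions, over
all bonds, have total density $o(1)$.

Assume \eqref{eq:iso}, and let $h(x)=F_C(x)-w_p/(p-x)$. Then
$0\le h'\le4\epsilon/R$ for $|x-p|\le R$, so $p$ has the required properties
unless $|h(p)|>5\epsilon$. In that case $h$ has constant sign, and
$|h|>\epsilon$, on $[p-R,p+R]$. On one half of this interval $w_p/(p-x)$ has
the same sign, and there $|F_C|>\epsilon$. These intervals are disjoint for
different $p$. By \eqref{eq:tails} such poles of $F_C$ have density at most
$\kappa_C/(\epsilon R)=\epsilon\kappa_C$, and $\sum_C\kappa_C=1$.
\end{proof}

\begin{lemma}\label{lem:4}
For fixed $\zeta\in\R$ and $s>0$,
\[
\lim_{v\to\infty}\prod_C\E\exp\big(\rmi\zeta F_C-\tfrac12s^2F_C'\big)
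=\exp\big(-sf(\zeta/s)\big).
\]
\end{lemma}

\begin{proof}
Let $\Psi(t,y)=\rme^{\rmi\zeta t}(1-\rme^{-s^2y/2})$. On $\R\times[0,\infty)$
this function is Lipschitz, and $|\Psi|\le\min(1,s^2y/2)$. The factor indexed
by $C$ is $\rme^{-\kappa_C|\zeta|}-\E\Psi(F_C,F_C')$, which is $1+O(\lambda_C)$
by \eqref{eq:tails}. In view of \eqref{eq:lam}, it suffices to show that
\begin{equation}\label{eq:Psi}
\sum_C\E\Psi(F_C,F_C')\to sf(\zeta/s)-|\zeta| .
\end{equation}

Each expectation is an average over $x$. Fix $\epsilon\in(0,1)$ and let
$T=\epsilon^{-1/2}$. The numbers $w_p$ for the class $C$ sum to $\kappa_C/\pi$
per unit length. Hence, by \eqref{eq:Fp}, the points farther than $T$ from
every pole of $F_C$ contribute $O(\kappa_C/T)$. Within $T$ of the poles we use
lemma \ref{lem:3}, at a total cost of $O(T\epsilon)+o(1)$. Extending the
resulting integrals from $[-T,T]$ to $\R$ costs a further $O(1/T)$. The
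left-hand side of \eqref{eq:Psi} is therefore
\[
\int\bigg[\frac\ell\pi\int_{-\infty}^\infty
\Psi\Big(\frac1{\ell x},\frac1{\ell x^2}\Big)\rmd x\bigg]\rmd\mu_v(\ell)
+O(\epsilon^{1/2})+o(1).
\]
Substitute $t=1/(\ell x)$, and write $\rme^{-s^2\ell t^2/2}$ as a Gaussian
average $\E_g$. The quantity in square brackets becomes
\[
\E_g\,\frac1\pi\int_{-\infty}^\infty
\frac{\cos\zeta t-\cos(\zeta+s\sqrt\ell\,g)t}{t^2}\,\rmd t
=\E_g|\zeta+s\sqrt\ell\,g|-|\zeta| .
\]
Letting $v\to\infty$ and then $\epsilon\to0$ gives \eqref{eq:Psi}.
\end{proof}

\subsection{The sum over classes}

\begin{proposition}\label{prop:2}
Under $\PP$, the triple $(F,F',\vartheta)$ converges in law to $(X,X',\Theta)$,
where $\Theta$ is uniform and independent of $(X,X')$, and
\begin{equation}\label{eq:XX}
\E\exp\big(\rmi\zeta X-\tfrac12s^2X'\big)=\exp\big(-sf(\zeta/s)\big),
\qquad \zeta\in\R,\ s>0 .
\end{equation}
\end{proposition}

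\begin{proof}
Consider a comparison model in which $\vartheta$ and the pairs $(F_C,F_C')$
keep their individual laws but are mutually independent. For this model the
assertion follows from lemma \ref{lem:4} and the continuity theorem, because
$sf(\zeta/s)=\E|\zeta+s\sqrt\ell\,g|$ tends to $0$ as $(\zeta,s)\to0$. We show
that the true model has the same limit.

Fix $\eta\in(0,1)$, and let $E_C$ be the event that $|F_C|>\eta$ or
$F_C'>\eta$. As $F_C$ is odd and $F_C'$ is even, $F_C\one_{E_C^c}$ has mean
zero. In both models the classes are pairwise independent, so \eqref{eq:tails}
gives
\begin{equation}\label{eq:small}
\E\Big(\sum_CF_C\one_{E_C^c}\Big)^2\le2\eta,\qquad
\E\sum_CF_C'\one_{E_C^c}=O(\eta^{1/2}).
\end{equation}

To treat the remaining terms, let
$\mathbf X_C=(F_C^+,F_C^-,F_C')\one_{E_C}\in[0,\infty)^3$, where $F_C^\pm$ are
the positive and negative parts of $F_C$. By \eqref{eq:tails}, the sum
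$\mathbf X=\sum_C\mathbf X_C$ has a bounded expected number of non-zero terms,
and $\PP(\max_C|\mathbf X_C|>t)=O(t^{-1/2})$. So $\mathbf X$ is tight in both
models.

For $\mathbf a\in[0,\infty)^3$ put $U_C=1-\rme^{-\mathbf a\cdot\mathbf X_C}$.
Then $\E U_C\le\PP(E_C)\le3\lambda_C/\eta$, and \eqref{eq:lam} verifies the
hypotheses of proposition \ref{prop:1}. For continuous
$\chi:\R/\pi\Z\to[0,1]$ we obtain
\[
\E\big[\chi(\vartheta)\rme^{-\mathbf a\cdot\mathbf X}\big]
=\E\chi(\Theta)\,\rme^{-\sum_C\E U_C}+o(1)
=\E\chi(\Theta)\prod_C(1-\E U_C)+o(1).
\]
The last main term is the corresponding expectation in the comparison model.
Thus $(\mathbf X,\vartheta)$ has the same limit in the two models along any
subsequence on which both converge. By \eqref{eq:small}, we may now let
$\eta\to0$.
\end{proof}

\section{Value distribution of $Z'(k_n)$ and of the eigenfunctions in the limit
$v\to\infty$}\label{sec:4}

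Let $p_1<p_2<\cdots$ be the positive poles of $F$. On $(p_n,p_{n+1})$ the
equation $F(x)=c$ has exactly one solution $x_n(c)$, and $x_n(0)=vk_n$. Put
\[
u_n(c):=F'(x_n(c))^{1/2},\qquad\vartheta_n(c):=\vartheta(x_n(c)).
\]
The next lemma allows us to average over $c$. It expresses the classical fact
that Herglotz functions have non-negative Schwarzian derivative.

\begin{lemma}\label{lem:5}
For all $n$ and $c$, we have
$|u_n(c)-u_n(0)|\le|c|\max(\ell_{p_n},\ell_{p_{n+1}})^{1/2}$.
\end{lemma}

\begin{proof}
Write $S_r=\sum_pw_p(p-x_n(c))^{-r}$. By \eqref{eq:Fp}, $u_n=S_2^{1/2}$ and
$x_n'=1/S_2$. Hence
\[
u_n'=S_3S_2^{-3/2},\qquad u_n''=3(S_2S_4-S_3^2)S_2^{-7/2}\ge0,
\]
by the Cauchy--Schwarz inequality. As $c\to-\infty$ and $c\to+\infty$, the
increasing function $u_n'$ tends to $-\ell_{p_n}^{1/2}$ and
$\ell_{p_{n+1}}^{1/2}$ respectively.
\end{proof}

Since $p_N/N\to\pi/\lbar_v$, the substitution $c=F(x)$ gives, for $\delta>0$,
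\begin{equation}\label{eq:avg}
\lim_{N\to\infty}\frac1N\sum_{n=1}^N\frac1{2\delta}\int_{-\delta}^{\delta}
H\big(u_n(c),\vartheta_n(c)\big)\rmd c
=\frac{\pi}{2\delta\lbar_v}\,\E\big[F'H(\sqrt{F'},\vartheta);\ |F|\le\delta\big],
\end{equation}
whenever the integrand on the right is bounded and continuous almost
everywhere.

We also need an identity for $f$. If $\varrho$ denotes the density of $W$, then
for $\xi\ne0$,
\begin{equation}\label{eq:rho}
f(\xi)-\xi f'(\xi)=\E\big[\sqrt\ell\,g\operatorname{sgn}(\xi+\sqrt\ell\,g)\big]
=\E\big[\sqrt{2\ell/\pi}\ \rme^{-\xi^2/2\ell}\big]=2\lbar\varrho(\xi).
\end{equation}

\begin{proof}[Proof of theorem \ref{thm:1}]
Take $H(u,\vartheta)=\rme^{-s^2u^2/2}\chi(\vartheta)$, with $s>0$ and $\chi$
Lipschitz. By lemma \ref{lem:5}, replacing $c$ by $0$ changes the $n^{\rm th}$
term on the left of \eqref{eq:avg} by
\[
O\Big(\min(1,\delta\ell_{p_n}^{1/2})+\min(1,\delta\ell_{p_{n+1}}^{1/2})
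+L_i(p_{n+1}-p_n)/v\Big).
\]
By (A), $L_i/v\to0$. So when we average over $n$ and let $v\to\infty$, this
error becomes $O(\E\min(1,\delta\sqrt{\ell^*}))$, which tends to zero with
$\delta$.

By proposition \ref{prop:2}, and since $X$ is Cauchy and has no atoms, the
right-hand side of \eqref{eq:avg} tends to
\[
\E\chi(\Theta)\cdot\frac\pi{\lbar}\cdot\frac{\nu([-\delta,\delta])}{2\delta},
\qquad\text{where }\nu(I):=\E\big[X'\rme^{-s^2X'/2};\ X\in I\big].
\]
Apply $-s^{-1}\partial/\partial s$ to \eqref{eq:XX} and use \eqref{eq:rho}. The
Fourier transform of $\nu$ is found to be
\[
\frac{2\lbar}{s}\,\varrho(\zeta/s)\,\rme^{-sf(\zeta/s)} .
\]
This is integrable, so $\nu$ has a continuous density, whose value at $0$ is
$(\lbar/\pi)\E\rme^{-sf(W)}$. Letting $\delta\to0$, we conclude that
\begin{equation}\label{eq:lap}
\lim_{v\to\infty}\limsup_{N\to\infty}\bigg|\frac1N\sum_{n=1}^N
\rme^{-s^2Z'(k_n)/2v^2}\chi(k_nL_i)-\E\rme^{-sf(W)}\,\E\chi(\Theta)\bigg|=0 .
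\end{equation}

For $a>0$, the variable $a^2/G^2$ has the L\'evy density
$a(2\pi)^{-1/2}y^{-3/2}\rme^{-a^2/2y}$, and
\begin{equation}\label{eq:levy}
\E\exp(-s^2a^2/2G^2)=\rme^{-sa}.
\end{equation}
Hence $Y$ has density $P_\mu$, and $\E\rme^{-sf(W)}=\E\rme^{-s^2Y/2}$. Apply
the continuity theorem for Laplace transforms to \eqref{eq:lap}, along any
sequence $N=N(v)$ that grows sufficiently fast. This shows that
$(v^{-2}Z'(k_n),k_nL_i)$ has the limit distribution of $(Y,\Theta)$. The map
$(y,\vartheta)\mapsto(y,2y^{-1}\sec^2\vartheta)$ is almost surely continuous at
$(Y,\Theta)$, and the first assertion follows.

Finally, $|G\sec\Theta|$ has density
\[
\sqrt{2/\pi}\ \E\big[|\cos\Theta|\,\rme^{-r^2\cos^2\Theta/2}\big]
=\frac{4}{\pi^{3/2}r}\,\mathcal D(r/\sqrt2),\qquad r>0,
\]
as one sees by substituting $t=\sin\Theta$. The change of variable
$\eta=2r^2/f(W)^2$ gives $Q_\mu$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:2}]
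For real $t$, neither
\[
\E|G|^{2\rmi t}=\frac{2^{\rmi t}\Gamma(\frac12+\rmi t)}{\sqrt\pi}
\qquad\text{nor}\qquad
\E|\sec\Theta|^{2\rmi t}=\frac{\Gamma(\frac12-\rmi t)}{\sqrt\pi\,\Gamma(1-\rmi t)}
\]
vanishes. So each of $P_\mu$ and $Q_\mu$ determines the characteristic function
of $\log V$, and hence the law of $V$, where $V:=f(W)$.

The function $f$ is even, positive, strictly increasing on $[0,\infty)$, and
asymptotic to $\xi$ as $\xi\to\infty$. By \eqref{eq:rho},
$(\xi/f)'=2\lbar\varrho/f^2$. Integrating, we find that for $\xi\ge0$
\[
\xi=\lbar\,f(\xi)\,\E\big[V^{-2};\ V\le f(\xi)\big].
\]
Letting $\xi\to\infty$ gives $\lbar\,\E V^{-2}=1$. Thus the law of $V$
determines first $\lbar$, then the inverse function of $f$, and so $f$ itself.
The distribution $f''/2$ is the law of $\sqrt\ell\,g$. Its Fourier transform is
$\int\rme^{-\ell t^2/2}\rmd\mu(\ell)$, which determines $\mu$.

Under the hypotheses of the second assertion, the $\mu_v$ are tight and none of
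their limit points is $\delta_0$. We apply theorem \ref{thm:1} along convergent
subsequences.
\end{proof}

\section{Bond lengths in arithmetic progression}\label{sec:5}

Let the lengths be as in theorem \ref{thm:3}. Any two of them are linearly
independent, and $\rho_d\le(v_1+d)/v$, so only the last assertion needs proof.
We may assume that all $L_j\le4$. Write $F=F_1+F_2$, where $F_1$ comes from the
first $v_1$ bonds. The pairs $(F_1,F_1')$ and $(F_2,F_2')$ are independent
under $\PP$. The point is that the whole progression becomes negligible with a
probability that is only polynomially small.

\begin{lemma}\label{lem:6}
There is a $c>0$ such that, for each $\delta\in(0,1)$,
\[
\liminf_{v\to\infty}\PP\big(|F_1|\le\delta,\ F_1'\le\delta^2\big)\ge c\delta^6 .
\]
\end{lemma}

\begin{proof}
The phases of the first $v_1$ bonds have the form $\pi(\frac12+\sigma+j\tau)$,
with $(\sigma,\tau)$ uniform on $(\R/\Z)^2$. Hence
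$F_1'\le v^{-2}\sum_{j\le v_1}\|\sigma+j\tau\|^{-2}$, where $\|\cdot\|$ is the
distance to $\Z$. Let $\epsilon=\delta/16$ and $0<\beta<1$. Suppose that
\begin{equation}\label{eq:major}
|\tau-h/q|\le\frac{\epsilon}{qv_1}\quad
\text{for a reduced fraction $h/q$ with }q\le\beta v_1 .
\end{equation}
If $\|q\sigma\|\ge2\epsilon$, then
$\|\sigma+j\tau\|\ge\frac12\|\sigma+jh/q\|\ge\epsilon/q$ for $j\le v_1$. Any
$q$ consecutive values of $j$ then contribute $O(q^2/\epsilon^2)$ to the sum,
so $F_1'=O(\beta/\epsilon^2)$. We choose $\beta$ to be a small constant times
$\delta^4$, which makes $F_1'\le\delta^2$.

For fixed $\tau$, equation \eqref{eq:cauchy} shows that $|F_1|\le\delta$ with
probability at least $(2/\pi)\arctan\delta\ge\delta/2$, whereas
$\|q\sigma\|<2\epsilon$ with probability $\delta/4$. So the event in question
has conditional probability at least $\delta/4$ when \eqref{eq:major} holds.
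The intervals \eqref{eq:major} are disjoint. With $\varphi$ denoting Euler's
function, their total length is
\[
\frac{2\epsilon}{v_1}\sum_{q\le\beta v_1}\frac{\varphi(q)}q
\to\frac{12\epsilon\beta}{\pi^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:3}]
Let $\Pi^-(r)$ and $\Pi^+(r)$ be the lower and upper densities of the set of
$n$ with $u_n(0)\le r$. Lemma \ref{lem:5} and \eqref{eq:avg} hold for all
lengths, and they give
\begin{equation}\label{eq:sand}
\Pi^+(r-2\delta)\le\frac{\pi}{2\delta\lbar_v}\,
\E\big[F';\ |F|\le\delta,\ F'\le r^2\big]\le\Pi^-(r+2\delta).
\end{equation}
The same holds for $F_2$ and its zeros, with
$v^{-1}\sum_{j>v_1}L_j\to1-\alpha$ in place of $\lbar_v$. By independence,
\[
\E\big[F';\ |F|\le2\delta,\ F'\le(r+\delta)^2\big]\ge
\PP\big(|F_1|\le\delta,\ F_1'\le\delta^2\big)\,
\E\big[F_2';\ |F_2|\le\delta,\ F_2'\le r^2\big].
\]

Let $Y$ correspond to $\mu=\delta_1$. By theorem \ref{thm:1}, applied to the
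last $v-v_1$ bonds, $\sqrt{F_2'}$ has the limit distribution of
$(1-\alpha)\sqrt Y$ at the zeros of $F_2$. Suppose that $u_n(0)$ had the limit
distribution of $\sqrt Y$. Then \eqref{eq:sand} and lemma \ref{lem:6} would
give
\[
\PP\big(\sqrt Y\le r+5\delta\big)\ge
c'\delta^6\,\PP\big((1-\alpha)\sqrt Y\le r-2\delta\big),
\]
with $c'>0$ depending only on $\alpha$. The essential infimum of $f(W)$ is
$f(0)=\sqrt{2/\pi}$, so \eqref{eq:Y} implies that
$\log\PP(\sqrt Y\le r)\sim-1/(\pi r^2)$ as $r\to0$. Taking $\delta=r^2$ and
letting $r\to0$, we would obtain $(1-\alpha)^2\ge1$, a contradiction.
\end{proof}

\section{Linearly independent bond lengths}\label{sec:6}

Let the lengths be linearly independent over $\Q$. We use the equidistribution
theorem of Barra and Gaspard \cite{BG}, in the form given in
\cite[section 3]{KMW}. In the variables $t_j=\tan k_nL_j$, it states that
$(t_1,\dots,t_v)$ equidistributes on the hyperplane $\sum_jt_j=0$ with respect
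to the probability measure proportional to
\begin{equation}\label{eq:BG}
\sum_{j=1}^vL_j(1+t_j^2)\prod_{l=1}^v\frac1{1+t_l^2}\ \rmd t_1\cdots\rmd t_{v-1}.
\end{equation}
This leads to an exact description of $P_v$. Put $a_j=\sqrt{L_j}$. Let
$G,g_1,\dots,g_v$ be standard Gaussians, and let $J$ take the value $j$ with
probability $L_j/(v\Lbar)$, all independently.

\begin{proposition}\label{prop:3}
For $v\ge2$, $P_v$ is the density of $v^{-2}(v\Lbar+M^2/G^2)$, where
$M:=\sum_{j}|a_jg_j-a_Jg_J|$.
\end{proposition}

\begin{proof}
The measure $\rmd t_1\cdots\rmd t_{v-1}$ on the hyperplane is invariant under
permutations of the $v$ coordinates. So \eqref{eq:BG} is the law obtained by
choosing $J$, taking the $t_j$ with $j\ne J$ to be independent standard Cauchy
variables, and setting $t_J=-\sum_{j\ne J}t_j$. Hence, for $s>0$,
\[
\E\exp\Big(-\frac{s^2}2\sum_jL_jt_j^2\Big)
=\E\exp\Big(\rmi s\sum_{j\ne J}(a_jg_j-a_Jg_J)t_j\Big)=\E\rme^{-sM}.
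\]
Now use \eqref{eq:levy} and $Z'=v\Lbar+\sum_jL_jt_j^2$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:4}]
Let $f$ correspond to $\mu_v$. We may take $W=a_Jg_J$, so that $P_{\mu_v}$ is
the density of $v^{-2}\bar M^2/G^2$ with $\bar M:=vf(W)$. Given $J$ and $g_J$,
the variable $M$ has variance at most $v\Lbar$ and mean $\bar M-b$, where
$b=\E_g|a_Jg-W|$. Note that
\[
\sqrt{2/\pi}\,a_J\le b\le\min(\bar M,\ a_J+|W|).
\]

For measurable $h$ with $|h|\le1$, let $H(z)=\E h(v\Lbar+z^2/G^2)$.
Differentiating the L\'evy density gives $H'(z)=O(z^{-1})$ and
$H''(z)=O(z^{-2})$. Therefore
\[
H(M)=H(\bar M)+H'(\bar M)(M-\bar M)+O\big((M/\bar M-1)^2\big),
\]
by Taylor's theorem if $|M/\bar M-1|\le1/2$, and trivially otherwise. Also, the
density of $z^2/G^2$ has total variation $O(z^{-2})$, so removing the shift
$v\Lbar$ changes $H(\bar M)$ by $O(v\Lbar/\bar M^2)$. Altogether,
\begin{equation}\label{eq:tv}
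\int_0^\infty|P_v-P_{\mu_v}|\,\rmd y
=O\Big(\E\frac{|W|}{\bar M}+\E\frac{a_J}{\bar M}+\E\frac{v\Lbar}{\bar M^2}\Big).
\end{equation}

Put $a=\sum_ja_j$. Then $\bar M\ge\max(v|W|,\sqrt{2/\pi}\,a)$, so the first
term is at most $1/v$. Averaging over $g_J$ alone, the second and third terms
are respectively
\[
O\Big(\frac{1+\log(1+va_J/a)}{v}\Big)\qquad\text{and}\qquad
O\Big(\frac{\Lbar}{a_Ja}\Big).
\]
Since $a\max_ja_j\ge v\Lbar$, we have $va_J/a\le\max_jL_j/\Lbar$. The average
of $\Lbar/(a_Ja)$ over $J$ is exactly $1/v$. This proves the upper bound.

If the lengths lie in $[1,2]$, then proposition \ref{prop:3} and Jensen's
inequality give
\[
\int_0^\infty\rme^{-y/8}P_v(y)\,\rmd y=\rme^{-\Lbar/8v}\,\E\rme^{-M/2v}
\ge\E\exp\Big(-\frac{f(W)}2+\frac{4b-\Lbar}{8v}\Big).
\]
Here $4b-\Lbar>1$. Moreover
$\E\rme^{-f(W)/2}=\int\rme^{-y/8}P_{\mu_v}(y)\,\rmd y$ is bounded below,
because $f(W)\le\sqrt2(|g_J|+1)$. The lower bound follows.

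Finally, suppose that $v^{-2}Z'(k_n)$ has a limit distribution. The upper bound
is always $O(v^{-1}\log v)$, so the laws $P_{\mu_v}$ are tight. As
$f(W)\ge|W|$, the variables $L_J$ are tight too. Since
$\PP(L_J>\Lbar/2)\ge1/2$, the mean $\Lbar$ is bounded. Then
$v^{-1}\sum_{L_j>T}L_j=\Lbar\,\PP(L_J>T)$ tends to zero as $T\to\infty$,
uniformly in $v$, which is (A).
\end{proof}

\begin{thebibliography}{99}
\bibitem{AW} M. Aizenman and S. Warzel, On the ubiquity of the Cauchy
distribution in spectral problems, \emph{Probab. Theory Related Fields}
\textbf{163} (2015), 61--87.
\bibitem{BDWY} B. Barak, Z. Dvir, A. Wigderson and A. Yehudayoff, Rank bounds
for design matrices with applications to combinatorial geometry and locally
correctable codes, \emph{Proc. STOC} (2011); arXiv:1009.4375.
\bibitem{BG} F. Barra and P. Gaspard, On the level spacing distribution in
quantum graphs, \emph{J. Stat. Phys.} \textbf{101} (2000), 283--319.
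\bibitem{Ba} F. Barthe, On a reverse form of the Brascamp--Lieb inequality,
\emph{Invent. Math.} \textbf{134} (1998), 335--361.
\bibitem{BBK} G. Berkolaiko, E. B. Bogomolny and J. P. Keating, Star graphs and
\v Seba billiards, \emph{J. Phys. A} \textbf{34} (2001), 335--350.
\bibitem{BKW} G. Berkolaiko, J. P. Keating and B. Winn, No quantum ergodicity
for star graphs, \emph{Commun. Math. Phys.} \textbf{250} (2004), 259--285.
\bibitem{BGS} E. Bogomolny, U. Gerland and C. Schmit, Singular statistics,
\emph{Phys. Rev. E} \textbf{63} (2001), 036206.
\bibitem{Do} K. Dohmen, \emph{Improved Bonferroni Inequalities via Abstract
Tubes}, Lecture Notes in Mathematics 1826, Springer, 2003.
\bibitem{DH} Z. Dvir and G. Hu, Sylvester--Gallai for arrangements of
subspaces, arXiv:1412.0795.
\bibitem{DSW} Z. Dvir, S. Saraf and A. Wigderson, Improved rank bounds for
design matrices and a new proof of Kelly's theorem, \emph{Forum Math. Sigma}
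\textbf{2} (2014), e4.
\bibitem{Fo} J. Forster, A linear lower bound on the unbounded error
probabilistic communication complexity, \emph{J. Comput. System Sci.}
\textbf{65} (2002), 612--625.
\bibitem{KMW} J. P. Keating, J. Marklof and B. Winn, Value distribution of the
eigenfunctions and spectral determinants of quantum star graphs,
\emph{Commun. Math. Phys.} \textbf{241} (2003), 421--452.
\bibitem{KU} J. P. Keating and H. Uebersch\"ar, Multifractal eigenfunctions for
quantum star graphs, arXiv:2202.13634.
\bibitem{KS} T. Kottos and U. Smilansky, Periodic orbit theory and spectral
statistics for quantum graphs, \emph{Ann. Phys.} \textbf{274} (1999), 76--124.
\bibitem{N} M. Nietschmann, Multifractality of semiclassical measures on star
graphs, arXiv:2607.08496.
\bibitem{RS} Z. Rudnick and P. Sarnak, The pair correlation function of
fractional parts of polynomials, \emph{Commun. Math. Phys.} \textbf{194}
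(1998), 61--70.
\bibitem{Wh} H. Whitney, A logical expansion in mathematics, \emph{Bull. Amer.
Math. Soc.} \textbf{38} (1932), 572--579.
\end{thebibliography}
\end{document}
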